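# Coxeter-compatible bases and weight-refined cyclic sieving for minuscule posets at every height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rhoades proved cyclic sieving for promotion of rectangular tableaux, with and without fixed content, by showing that the long cycle permutes a basis of $V(m\omega_a)$ up to sign. We extend the basis theorem and the sieving theorems uniformly to every minuscule poset, every Coxeter element and every height $m$. Outside type $A$, such bases had been constructed only for $m\le 2$. For fixed weight, the sieving polynomial is Lusztig's $q$-analogue of weight multiplicity, with an explicit shift. We also deduce cyclic sieving for staircase plane partitions of every height. The main tool is a Frobenius splitting built from the Coxeter plane.

## 1. Introduction

### 1.1. Setting

Let $G$ be a simply connected, simply laced, simple complex group of rank at least two (rank one is trivial), with maximal torus $H$. We use the standard notation $\Phi,\alpha_i,\omega_i,\rho,W,s_i$, with $(\alpha_i,\alpha_i)=2$. Let $h$ be the Coxeter number. Put
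$$\mathbf e(a)=\exp(2\pi\sqrt{-1}\,a),\qquad \zeta=\mathbf e(1/h),\qquad n_i=\exp(e_i)\exp(-f_i)\exp(e_i).$$
Write $a_+=\max(a,0)$ for a real number $a$, and $\eta^+$ for the dominant conjugate of a weight $\eta$.

Let $\omega$ be a minuscule fundamental weight. Let $P$ be its minuscule poset, with the usual colouring $\kappa$ by vertices of the Dynkin diagram, and put $P_i=\kappa^{-1}(i)$. Every minuscule poset arises from a simply laced group. Let $\mathrm{RPP}_m(P)$ be the set of order-reversing maps $T:P\to\{0,\dots,m\}$, and put
$$|T|=\sum_pT(p),\qquad \operatorname{wt}T=m\omega-\sum_pT(p)\alpha_{\kappa(p)}.$$

The *toggle* at $p$ replaces $T(p)$ by
$$\min_{p'\lessdot p}T(p')+\max_{p'\gtrdot p}T(p')-T(p),$$
where $\min\emptyset=m$ and $\max\emptyset=0$. Let $\tau_i$ be the product of the toggles in $P_i$, which commute.

Given an orientation $Q$ of the Dynkin diagram, list its vertices $i_1,\dots,i_r$ so that arrows point forward, and set
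$$c_Q=s_{i_r}\cdots s_{i_1},\qquad n_Q=n_{i_r}\cdots n_{i_1},\qquad \tau_Q=\tau_{i_r}\cdots\tau_{i_1}.$$
The map $\tau_Q$ is *Coxeter-motion*. It is conjugate to piecewise-linear *rowmotion* $\mathrm{Row}$, the product of all toggles along a linear extension [RS, O].

For $G=SL_k$ and $\omega=\omega_a$, the set $\mathrm{RPP}_m(P)$ is identified with the column-strict tableaux of shape $(m^a)$ with entries at most $k$. Weight becomes content, and $\tau_Q$ for a linear orientation becomes promotion [H1, Appendix A].

### 1.2. Previous results

- Rhoades [Rh] showed in type $A$ that the long cycle acts on the dual canonical basis of $V(m\omega_a)$ by promotion, up to sign. He deduced cyclic sieving for standard tableaux (his Theorem 1.3), for column-strict tableaux (Theorem 1.4), and, up to sign, for fixed content (Theorem 1.5).
- Fontaine and Kamnitzer [FK] determined the sign in Theorem 1.5. They and Westbury [W] also generalized it in a different direction, to rotation of invariant tensors.
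- Rush and Shi [RS] treated all minuscule posets for $m=1$. Hopkins [H2] conjectured cyclic sieving on the whole set $\mathrm{RPP}_m(P)$ for all $m$.
- Rush [Ru] constructed, for $m=2$, bases on which $n_Q$ lifts $\tau_Q$ and which are compatible with reflections at sources and sinks. He showed that the canonical basis fails outside type $A$, and posed the construction for general $m$ as an open problem.
- Rush also reports [Ru, §1.1] that GPT 5.6 Sol, under his guidance, has confirmed Hopkins's conjecture, but that a representation-theoretic explanation remains to be found. I have not seen that work, and I treat the unrefined count as known.
- For staircase plane partitions, Hopkins, Kim and Pfannerer [HKP] proved the conjectured cyclic sieving at height two. Height one is due to Armstrong, Stump and Thomas.

### 1.3. New results

For an order ideal $I\subseteq P$, put $\mu_I=\omega-\sum_{p\in I}\alpha_{\kappa(p)}$. These are the weights of $V(\omega)$. Let $X\subset\mathbb P(V(\omega))$ be the closed $G$-orbit, with Plücker coordinates $x_\mu$ and homogeneous coordinate ring $R=\bigoplus R_m$. The space $R_m=V(m\omega)^*$ has the basis of *standard monomials*
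$$x_T=\prod_{j=1}^m x_{\mu_j(T)},\qquad \mu_j(T)=\mu_{\{p\,:\,T(p)\ge j\}}\qquad(T\in\mathrm{RPP}_m(P)).$$
Put $\varepsilon_i(T)=\#\{j:(\mu_j(T),\alpha_i)=1\}$. For $U\in\mathbb Z^P$ define
$$\sigma_p(U)=\sum_{p'\ge p,\ \kappa(p')=\kappa(p)}U(p').$$
Write $U'\succeq U$ if $\sigma_p(U')\ge\sigma_p(U)$ for all $p$. Let $R_{\succeq U}\subseteq R_m$ be the span of the $x_T$ with $T\succeq U$.

If $i$ is a source or sink of $Q$, *flipping* $i$ reverses the arrows at $i$ and gives an orientation $s_iQ$. A possibly empty sequence $\mathbf i=(i_1,\dots,i_k)$ is *$Q$-admissible* if its vertices can be flipped successively, starting from $Q$. Put $n_{\mathbf i}=n_{i_k}\cdots n_{i_1}$ and $\tau_{\mathbf i}=\tau_{i_k}\cdots\tau_{i_1}$, and define
$$A_T^Q=\bigcap_{\mathbf i\ Q\text{-admissible}}n_{\mathbf i}^{-1}R_{\succeq\tau_{\mathbf i}T}.$$
Only finitely many distinct subspaces occur, since the $n_i$ generate a finite group.

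Give $R_m$ the Hermitian norm invariant under the standard compact form of $G$. It is unique up to scale, the $n_i$ are isometries, and distinct weight spaces are orthogonal.

**Theorem A.** *For all $m,Q,T$, the space $A^Q_T$ contains a vector whose $x_T$-coefficient is $1$. Let $b_T^Q$ be the shortest such vector.*

1. *The $b_T^Q$ form a weight basis of $R_m$, unitriangular with respect to the standard monomials.*
2. *If $i$ is a source or sink of $Q$, then*
$$n_i\,b_T^Q=(-1)^{\varepsilon_i(T)}\,b^{s_iQ}_{\tau_iT}.$$
3. *We have $n_Qb_T^Q=\pm b^Q_{\tau_QT}$ and $\tau_Q^h=1$. If $\tau_Q^dT=T$, then $dm|P|/h$ is an integer and*
$$n_Q^d\,b_T^Q=(-1)^{dm|P|/h}\,b_T^Q.$$

The dual basis of $V(m\omega)$ obeys the same formulas. After rescaling along orbits, the operator $\mathbf e(m|P|/2h)\,n_Q$ permutes it exactly as $\tau_Q$ permutes $\mathrm{RPP}_m(P)$. This extends both lifting theorems of [Ru] from $m=2$ to all $m$. Our vectors are specified by finite linear algebra rather than by a closed formula, and we make no integrality claim.

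Let $K_{\lambda\nu}(q)$ be Lusztig's $q$-analogue of weight multiplicity.

**Theorem B.** *Let $d\ge1$.*

1. *Let $\eta$ be a weight of $V(m\omega)$ with $c_Q^d\eta=\eta$, and put*
$$F_\eta(q)=q^{(m\omega-\eta^+,\,\rho)}K_{m\omega,\eta^+}(q^{-1}).$$
*Then*
$$\#\{T:\operatorname{wt}T=\eta,\ \tau_Q^dT=T\}=F_\eta(\zeta^d).$$
2. *With $F(q)=\sum_Tq^{|T|}$, we have $\#\{T:\tau_Q^dT=T\}=F(\zeta^d)$.*

Part (1) says that every weight class exhibits cyclic sieving under the stabilizer of its weight in $\langle c_Q\rangle$. It extends Rhoades's Theorems 1.3 and 1.5, with exact signs, to types $D$, $E_6$ and $E_7$. Part (2) is Hopkins's conjecture and contains Rhoades's Theorem 1.4. For that part, the contribution is a uniform representation-theoretic proof.

**Corollary C.** *Let $\delta_{n-1}$ be the poset of the staircase shape $(n-1,\dots,1)$. For all $n\ge2$ and $m\ge1$, the action of $\mathbb Z/2n$ on $\mathrm{RPP}_m(\delta_{n-1})$ by rowmotion exhibits cyclic sieving with the polynomial*
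$$C(q)=\prod_{1\le i\le j\le n-1}\frac{1-q^{2m+i+j}}{1-q^{i+j}}.$$

This extends the main theorem of [HKP] from $m=2$ to all $m$.

**Sources of ideas.** The main step is to find one basis adapted to many filtrations at once. The idea of doing this for log canonical places through a Rees module comes from Blum and Liu [BL]. We use a short characteristic-$\ell$ argument in place of birational geometry. Detecting a splitting by an initial term follows Knutson [Kn], and in type $A$ our divisor is a Weyl translate of the positroid divisor. The leading terms of §2 are those of the toric degeneration in [GL].

## 2. Leading terms

We use the following standard facts.

**(F1)** Each $P_i$ is a chain, and elements in a covering relation have adjacent colours. The map $I\mapsto\mu_I$ is a bijection from order ideals to $W\omega$. We have $(\mu_I,\alpha_i)=1$, respectively $-1$, exactly when an element of $P_i$ can be added to, respectively removed from, $I$. Thus $s_i\mu_I=\mu_{\tau_iI}$. Also $|P|=\#\{\beta\in\Phi:(\beta,\omega)=1\}$. See [Pr, RS].

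**(F2)** $V(\omega)$ has a weight basis $(u_\mu)$, spanning a Chevalley lattice, in which all $e_i,f_i$ have matrix entries $0,1$ [Ge]. We take $(x_\mu)$ to be the dual basis. Then $n_ix_\mu=-x_{s_i\mu}$ if $(\mu,\alpha_i)=1$, and $n_ix_\mu=x_{s_i\mu}$ otherwise.

**(F3)** The $x_T$ form a basis of $R_m=H^0(X,\mathcal O(m))$ over $\mathbb Z$ and over every field [Se]. In particular, the $n_i$ act in this basis by integer matrices that do not depend on the field.

In this section the ground field $\Bbbk$ is arbitrary. Choose a linear extension $p_1,\dots,p_N$ of $P$. Evaluation at the point
$$(1+t_{p_N}f_{\kappa(p_N)})\cdots(1+t_{p_1}f_{\kappa(p_1)})\,u_\omega$$
of the cone over $X$ defines a ring homomorphism $\iota:R\to\Bbbk[t_p:p\in P]$. Let $v_p(f)$ be the minimum of $\sigma_p(U)$ over the monomials $t^U$ occurring in $\iota f$.

Call $f$ *pointed with exponent $T$* if
$$\iota f=a\,t^T+\sum_{U\succ T}a_Ut^U,\qquad a\ne0.$$
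We call $at^T$ its leading term. A product of pointed elements is pointed, and leading terms multiply.

Every monomial of $\iota x_{\mu_I}$ has the form $\prod_{p\in S}t_p$, with $|S\cap P_i|=|I\cap P_i|$ for all $i$. By (F1) and (F2), the subset $S=I$ occurs with coefficient $1$. Since $I\cap P_i$ is an initial segment of $P_i$, the element $x_{\mu_I}$ is pointed with leading term $\prod_{p\in I}t_p$. Hence $x_T$ has leading term $t^T$.

A *pointed basis* of $R_m$ is a basis $(b_T)_{T\in\mathrm{RPP}_m(P)}$ in which $b_T$ is pointed with exponent $T$.

**Lemma 2.1.** *Let $(b_T)$ be a pointed basis and let $f=\sum a_Tb_T\neq0$. Then*
$$v_p(f)=\min\{\sigma_p(T):a_T\ne0\}.$$
*For every $U\in\mathbb Z^P$,*
$$R_{\succeq U}=\{f\in R_m:v_p(f)\ge\sigma_p(U)\text{ for all }p\}=\operatorname{span}\{b_T:T\succeq U\}.$$
*If $f\in R_{\succeq T}$, the coefficient of $t^T$ in $\iota f$ is $a_T$ times the leading coefficient of $b_T$.*

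*Proof.* Every exponent in $\iota f$ is $\succeq$ some $T$ with $a_T\ne0$. If $T$ is minimal among these, the leading term of $a_Tb_T$ cannot cancel. This gives the formula for $v_p$. Applying it to both $(x_T)$ and $(b_T)$ gives the descriptions of $R_{\succeq U}$, and the last assertion follows. ∎

Consider the $m$ ideals $I_j=\{p:T(p)\ge j\}$. The number of them to which $p$ can be added, and the number from which $p$ can be removed, are respectively
$$\min_{p'\lessdot p}T(p')-T(p)\qquad\text{and}\qquad T(p)-\max_{p'\gtrdot p}T(p').\tag{2.1}$$
The toggle at $p$ interchanges these two numbers. It follows from (2.1) that
$$\sum_j\mathbf 1_{\tau_iI_j}=\tau_iT.\tag{2.2}$$
The same holds for a product of $\tau_i$ over pairwise nonadjacent colours. In particular $\operatorname{wt}\tau_iT=s_i\operatorname{wt}T$.

By (F2) and (2.2), the element $n_ix_T$ is pointed with leading term $(-1)^{\varepsilon_i(T)}t^{\tau_iT}$. So $(n_ix_T)$ is, after reindexing, a pointed basis.

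**Lemma 2.2.** *Suppose that $f\in R_{\succeq T}$ and $n_if\in R_{\succeq\tau_iT}$. Then the $x_{\tau_iT}$-coefficient of $n_if$ is $(-1)^{\varepsilon_i(T)}$ times the $x_T$-coefficient of $f$.*

*Proof.* Compute the coefficient of $t^{\tau_iT}$ in $\iota(n_if)$ by Lemma 2.1, once in the basis $(x_U)$ and once in the basis $(n_ix_U)$. ∎

A basis of $R_m$ is *adapted* to a valuation $v$ if every subspace $\{f:v(f)\ge a\}$ is spanned by a subset of the basis.

**Lemma 2.3.** *A basis adapted to all $v_p$ is a pointed basis $(b_T)$. If $(n_ib_T)$ is also adapted to all $v_p$, then $n_ib_T$ has exponent $\tau_iT$.*

*Proof.* The forms $\sigma_p$ are a coordinate system on $\mathbb Z^P$. For a basis vector $b$, define $U(b)$ by $\sigma_p(U(b))=v_p(b)$. Then $R_{\succeq U}$ has the two bases $\{b:U(b)\succeq U\}$ and $\{x_T:T\succeq U\}$.

Compare their cardinalities, by downward induction on the finitely many vectors $U(b)$ and $T$. This shows that $b\mapsto U(b)$ is a bijection onto $\mathrm{RPP}_m(P)$. The transition matrix to the standard monomials is triangular and invertible, so its diagonal entries are nonzero. Thus the basis is pointed.

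Now let $T'$ be the exponent of $n_ib_T$. The vector $n_ix_T$ occurs in the expansion of $n_ib_T$ in the basis $(n_ix_U)$. Lemma 2.1 therefore gives $\tau_iT\succeq T'$. Both $T\mapsto T'$ and $T\mapsto\tau_iT$ are permutations of a finite set. Summing each $\sigma_p$ over that set forces $T'=\tau_iT$. ∎

### Charts

For $\mu\in W\omega$, let $\Phi(\mu)=\{\beta\in\Phi:(\beta,\mu)=1\}$. The open set $\{x_\mu\ne0\}\subset X$ is a translate of the big cell. It is an affine space, parametrized by
$$\prod_{\beta\in\Phi(\mu)}(1+z_\beta f_\beta)\,u_\mu,$$
where $f_\beta$ is a Chevalley root vector of weight $-\beta$. Expanding this product gives three properties.

- **(C1)** Every monomial $\prod z_\beta^{a_\beta}$ of $x_\lambda/x_\mu$ satisfies $\sum a_\beta\beta=\mu-\lambda$.
- **(C2)** If $A\subseteq\Phi(\mu)$ consists of pairwise orthogonal roots and $\lambda=\mu-\sum_{\beta\in A}\beta$, then $\prod_{\beta\in A}z_\beta$ has coefficient $\pm1$ in $x_\lambda/x_\mu$.
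- **(C3)** $z_\beta=\pm x_{\mu-\beta}/x_\mu$.

For a weight $\gamma$, give $z_\beta$ degree $(\beta,\gamma)_+$. For $f\in R_m$, let $v_{\mu,\gamma}(f)$ be the least degree of a monomial of $f/x_\mu^m$. This is a valuation on homogeneous elements. By (C1),
$$v_{\mu,\gamma}(x_\lambda)\ge(\mu-\lambda,\gamma)_+.\tag{2.3}$$
If $n$ is a product of the $n_i$ with image $w\in W$, then (F2) and (C3) give
$$v_{w\mu,w\gamma}(nf)=v_{\mu,\gamma}(f).\tag{2.4}$$

**Lemma 2.4.** *Let $p\in P_i$ and $k_p=\#\{p'\in P_i:p'<p\}$. If $\mu\in W\omega$ satisfies $(\omega-\mu,\omega_i)=k_p$, then $v_p=v_{\mu,\omega_i}$ on every $R_m$.*

*Proof.* For $\lambda=\mu_I$,
$$v_p(x_\lambda)=(|I\cap P_i|-k_p)_+=(\mu-\lambda,\omega_i)_+.$$
Extend $v_p$ to the chart through $\iota$. Then $v_p(x_\mu)=0$, and $v_p(z_\beta)=(\beta,\omega_i)_+$ by (C3). Expanding $f/x_\mu^m$ in the $z_\beta$ gives $v_p(f)\ge v_{\mu,\omega_i}(f)$.

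Conversely, write $f=\sum a_Tx_T$. By (2.3) and Lemma 2.1,
$$v_{\mu,\omega_i}(f)\ge\min_{a_T\neq0}v_p(x_T)=v_p(f).\qquad∎$$

## 3. The Coxeter plane

Bipartition the Dynkin diagram as $J_0\sqcup J_1$. Let $Q_0$ be the orientation with all arrows from $J_0$ to $J_1$. Reading $k$ modulo $2$, put
$$\Pi_k=\{\alpha_i:i\in J_k\},\qquad c_k=\prod_{i\in J_k}s_i.$$
Let $c=c_{Q_0}=c_1c_0$ and $\mathcal D=\langle c_0,c_1\rangle$. Define $g_k\in\mathcal D$ for $k\in\mathbb Z$ by $g_0=1$ and $g_{k+1}=g_kc_k$.

We recall the classical description of the Coxeter plane ([St]; [Hu, §§3.17–3.19]).

**(F4)** There is a real plane $E$ in the span of the roots on which $\mathcal D$ acts faithfully as a dihedral group of order $2h$, with $c$ a rotation through $2\pi/h$. Its $h$ mirrors cut it into $2h$ sectors. These are the intersections of $E$ with the $\mathcal D$-translates of the fundamental chamber.

The orthogonal projection $\pi_E$ sends the roots to nonzero vectors on the $2h$ rays perpendicular to the mirrors. Call the set of roots over one ray a *block*. The blocks are the sets $g_k\Pi_k$, for $0\le k<2h$. Each block consists of pairwise orthogonal roots, and the product of their reflections is the element of $\mathcal D$ that reflects $E$ in the perpendicular mirror.

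Put
$$O=\mathcal D\omega,\qquad \Gamma=\bigcup_i\mathcal D\omega_i.$$
All roots in a block have the same sign on a given sector, and hence on the chamber containing it. Each $\gamma\in\Gamma$ lies in the closure of such a chamber. Therefore
$$\text{for }\gamma\in\Gamma,\text{ the numbers }(\beta,\gamma)\text{ within one block are all }\ge0\text{ or all }\le0.\tag{3.1}$$

Let $\mu=w\omega$ with $w\in\mathcal D$. Intersect $\Phi(\mu)$ with the $h$ blocks contained in $w\Phi^+$. This gives a partition $\Phi(\mu)=A_1\sqcup\dots\sqcup A_h$, with empty parts allowed. The corresponding reflections $r_1,\dots,r_h$ of $\mathcal D$ satisfy
$$r_k\mu=\mu-\sum_{\beta\in A_k}\beta.\tag{3.2}$$
The elements $r_kw$ are either all the rotations or all the reflections of $\mathcal D$. Since one of $c_0,c_1$ fixes $\omega$, in both cases
$$\{r_1\mu,\dots,r_h\mu\}=\{\omega,c\omega,\dots,c^{h-1}\omega\}\quad\text{as multisets}.\tag{3.3}$$

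The vectors in (3.3) sum to zero, because $c$ has no nonzero fixed vector. Thus $\sum_{\beta\in\Phi(\omega)}\beta=h\omega$. Consequently the canonical bundle $K_X$ and the size of $P$ satisfy
$$K_X^{-1}\cong\mathcal O(h),\qquad |P|=h(\omega,\omega)=2(\omega,\rho).\tag{3.4}$$

Define the finite family
$$\mathcal V=\{v_{\mu,\gamma}:\mu\in O,\ \gamma\in\Gamma\}.$$

**Lemma 3.1.** *If $\mathbf i$ is $Q_0$-admissible and $p\in P$, then the valuation $f\mapsto v_p(n_{\mathbf i}f)$ belongs to $\mathcal V$.*

*Proof.* Let $w$ be the image of $n_{\mathbf i}$ in $W$. We first show that $w^{-1}\omega_i\in\mathcal D\omega_i$ for every $i$.

For $i\in J_k$, put $\gamma(i,k)=g_k\omega_i=g_{k-1}\omega_i$. The identity $\omega_i+s_i\omega_i=\sum_{j\sim i}\omega_j$ gives
$$\gamma(i,k)+\gamma(i,k+2)=\sum_{j\sim i}\gamma(j,k+1).\tag{3.5}$$
Start with heights $a_i=0$ on $J_0$ and $a_i=1$ on $J_1$. Add $2$ to $a_i$ when flipping a source $i$, and subtract $2$ when flipping a sink. Then height always increases by one along an arrow.

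We claim that $w^{-1}\omega_i=\gamma(i,a_i)$ at every stage. This holds initially. A flip at $i$ replaces $w^{-1}$ by $w^{-1}s_i$, and so changes only the $i$th vector. By (3.5), that vector becomes
$$-\gamma(i,a_i)+\sum_{j\sim i}\gamma(j,a_i\pm1)=\gamma(i,a_i\pm2).$$
This proves the claim.

Next, $\mathcal D$ contains the longest element of $W$, since the negative of a sector is a sector. So a sequence of applications of $c_0,c_1$ carries $\omega$ to the lowest weight $\mu_P$. Each application changes the pairing with $\omega_i$ by at most one. Hence $(\omega-\mu,\omega_i)$ takes every value in $\{0,\dots,|P_i|\}$ as $\mu$ runs through $O$.

Now let $p\in P_i$ and $\gamma=w^{-1}\omega_i\in\mathcal D\omega_i$. Since $O$ is $\mathcal D$-stable, some $\mu\in O$ has $(\mu,\gamma)=(\omega,\omega_i)-k_p$. Lemma 2.4 and (2.4) give
$$v_p(n_{\mathbf i}f)=v_{w\mu,\omega_i}(n_{\mathbf i}f)=v_{\mu,\gamma}(f).\qquad∎$$

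## 4. A basis adapted to all of $\mathcal V$

In this section $\Bbbk=\mathbb F_\ell$, for an arbitrary prime $\ell$. Put
$$D=\prod_{k=0}^{h-1}x_{c^k\omega}\in R_h.$$

**Proposition 4.1.** *There are additive maps $\varphi:R_{\ell m}\to R_m$ such that*
$$\varphi(f^\ell)=f\qquad\text{and}\qquad v(\varphi(g))\ge v(g)/\ell\quad\text{for all }v\in\mathcal V.$$

*Proof.* On the smooth variety $X$, the Cartier trace gives a map
$$\mathrm{Fr}_*(K_X^{1-\ell}\otimes\mathcal M^\ell)\to\mathcal M$$
for every line bundle $\mathcal M$ [BK, §1.3]. By (3.4), we may define $\varphi(g)$ to be the trace of $D^{\ell-1}g$.

On the chart at $\mu$, the section $x_\mu^h$ of $K_X^{-1}$ is a nonzero constant times $\bigwedge\partial/\partial z_\beta$. The $(\ell-1)$st power of this constant is $1$. The local formula for the trace therefore reads
$$\frac{\varphi(g)}{x_\mu^m}=\operatorname{Tr}\left(\Big(\frac D{x_\mu^h}\Big)^{\ell-1}\frac g{x_\mu^{\ell m}}\right).\tag{4.1}$$
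Here $\operatorname{Tr}$ is linear. It sends $\prod z_\beta^{a_\beta}$ to $\prod z_\beta^{(a_\beta-\ell+1)/\ell}$ if all these exponents are integers, and to zero otherwise.

Take $\mu\in O$. By (3.3), $D=\prod_kx_{r_k\mu}$.

*The splitting property.* Give $z_\beta$ the positive real degree $\|\pi_E\beta\|$. By (C1) and the triangle inequality, every monomial of $x_{r_k\mu}/x_\mu$ has degree at least $\|\pi_E(\mu-r_k\mu)\|$.

Suppose $A_k\ne\emptyset$. By (3.2), equality forces every root used in the monomial to project to the ray of $A_k$, and so to belong to $A_k$. These roots are linearly independent. By (C1) and (C2), the unique term of least degree is therefore $\pm\prod_{\beta\in A_k}z_\beta$. If $A_k=\emptyset$, the function is $1$.

It follows that the unique term of least degree in $D/x_\mu^h$ is $\pm\prod_{\beta\in\Phi(\mu)}z_\beta$. By (4.1), $\varphi(1)$ has constant term $1$. Since $\varphi(1)\in R_0=\Bbbk$, we have $\varphi(1)=1$. Formula (4.1) then gives $\varphi(f^\ell)=f\varphi(1)=f$.

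*The inequality.* Let $v=v_{\mu,\gamma}\in\mathcal V$, and put $S=\sum_{\beta\in\Phi(\mu)}(\beta,\gamma)_+$. By (2.3), (3.2) and (3.1),
$$v(D)\ge\sum_k\Big(\sum_{\beta\in A_k}(\beta,\gamma)\Big)_+=S.$$
Every monomial inside $\operatorname{Tr}$ in (4.1) thus has $v$-degree at least $(\ell-1)S+v(g)$. On a monomial that it does not kill, $\operatorname{Tr}$ subtracts $(\ell-1)S$ from the degree and divides by $\ell$. ∎

**Proposition 4.2.** *Over $\mathbb F_\ell$, the space $R_m$ has a basis adapted to every $v\in\mathcal V$.*

*Proof.* Enumerate $\mathcal V$ as $v^1,\dots,v^s$, and let $\epsilon_1,\dots,\epsilon_s$ be the standard basis of $\mathbb Z^s$. For $a\in\mathbb Z^s$, put
$$M(a)=\{f\in R_m:v^j(f)\ge a_j\text{ for all }j\}.$$
We claim that
$$M(a+\epsilon_j)\cap\sum_{i<j}M(a+\epsilon_i)=\sum_{i<j}M(a+\epsilon_i+\epsilon_j).\tag{4.2}$$
The inclusion $\supseteq$ is clear. For the other, suppose that $f=\sum_{i<j}f^{(i)}$, where $f\in M(a+\epsilon_j)$ and $f^{(i)}\in M(a+\epsilon_i)$. Then
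$$f=\varphi(f^\ell)=\sum_{i<j}\varphi(f^{\ell-1}f^{(i)}).$$
The vector of valuations of $f^{\ell-1}f^{(i)}$ is at least $\ell a+\epsilon_i+(\ell-1)\epsilon_j$. Valuations are integers, so Proposition 4.1 places $\varphi(f^{\ell-1}f^{(i)})$ in $M(a+\epsilon_i+\epsilon_j)$. This proves (4.2).

Make $M=\bigoplus_aM(a)$ a multigraded module over $\Bbbk[y_1,\dots,y_s]$, with $y_j$ acting by the inclusions $M(a+\epsilon_j)\to M(a)$. It is finitely generated, because each $v^j$ takes finitely many values on $R_m\setminus\{0\}$.

Equation (4.2) says that $y_1,\dots,y_s$ is an $M$-regular sequence. The Koszul complex gives $\operatorname{Tor}_1(M,\Bbbk)=0$, so $M$ is graded free by Nakayama's lemma.

Choose homogeneous free generators $b\in M(a_b)$. For every $a$, the vectors $b$ with $a_b\ge a$ form a basis of $M(a)$. Taking all coordinates of $a$ very negative shows that the generators form a basis of $R_m$. Taking all but one coordinate very negative shows that this basis is adapted to each $v^j$. ∎

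## 5. Proof of Theorem A

Any two orientations of a tree are connected by a sequence of flips at sources. If $i$ is a source of $Q$, then
$$c_{s_iQ}=s_ic_Qs_i,\qquad n_{s_iQ}=n_in_Qn_i^{-1},\qquad\tau_{s_iQ}=\tau_i\tau_Q\tau_i.\tag{5.1}$$

**Existence.** First work over $\mathbb F_\ell$, and let $B$ be a basis from Proposition 4.2. Choose an admissible sequence $\mathbf j$ leading from $Q_0$ to $Q$. By Lemma 3.1, the basis $n_{\mathbf i}n_{\mathbf j}B$ is adapted to all $v_p$, for every $Q$-admissible $\mathbf i$.

By Lemma 2.3, $n_{\mathbf j}B$ is a pointed basis $(b_T)$. By the same lemma and induction on the length of $\mathbf i$, the vector $n_{\mathbf i}b_T$ has exponent $\tau_{\mathbf i}T$. Thus $b_T\in A_T^Q$, and we can scale its $x_T$-coefficient to be $1$.

By (F3), the conditions "$f\in A_T^Q$ and the $x_T$-coefficient of $f$ is $1$" form a finite system of linear equations with integer coefficients. We have solved this system modulo every prime. If it were inconsistent over $\mathbb Q$, some integer combination of its equations would read $0=a$ with $a\neq0$. That is impossible modulo a prime not dividing $a$. So the system is solvable over $\mathbb Q$.

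From now on we work over $\mathbb C$. The solutions form a nonempty affine subspace, which has a unique shortest vector $b_T^Q$.

**Part (1).** The empty sequence gives $A_T^Q\subseteq R_{\succeq T}$, which proves unitriangularity. The space $A_T^Q$ is $H$-stable. So the orthogonal projection of a solution to the weight space of $x_T$ is again a solution. The shortest solution therefore lies in that weight space.

**Part (2).** Prefixing $i$ to an $s_iQ$-admissible sequence gives a $Q$-admissible sequence. Hence $n_iA_T^Q\subseteq A_{\tau_iT}^{s_iQ}$. The same inclusion with the roles reversed shows that the dimensions agree, so equality holds.

By Lemma 2.2, the isometry $(-1)^{\varepsilon_i(T)}n_i$ carries the affine space defining $b_T^Q$ onto the one defining $b_{\tau_iT}^{s_iQ}$. It therefore matches their shortest vectors.

**Part (3).** Flipping the vertices in the order defining $n_Q$ is admissible and returns to $Q$. So (2) gives $n_Qb_T^Q=\pm b^Q_{\tau_QT}$. Since $n_Q^h\in H$ acts diagonally in a weight basis, $\tau_Q^h=1$.

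It remains to compute the sign. By (5.1) and (2), we may assume $Q=Q_0$. The calculation is a variant of the homomesy identities for minuscule posets (compare [O]).

Suppose $\tau_{Q_0}^dT=T$ with $d\geq1$. Put $T_0=T$ and $T_{k+1}=\big(\prod_{i\in J_k}\tau_i\big)T_k$. This sequence has period $2d$. Let $a_k$, respectively $a_k'$, be the number of pairs $(i,j)$ with $i\in J_k$ and $(\mu_j(T_k),\alpha_i)=1$, respectively $-1$. By (2), the required sign is $(-1)^L$, where $L=\sum_{k=0}^{2d-1}a_k$.

From (2.1) we have $a_k-a_k'=|T_{k+1}|-|T_k|$, so the $a'_k$ also sum to $L$ over a period. Since toggling interchanges the two numbers in (2.1),
$$\sum_{i,j}(\mu_j(T_k),\alpha_i)^2=a_k+a_k'+a_{k-1}+a_{k-1}'.\tag{5.2}$$

Put $\theta(\mu)=\sum_i(\mu,\omega_i)^2$. Expanding squares and using $(\mu,\mu)=\sum_i(\mu,\alpha_i)(\mu,\omega_i)$ gives
$$\theta(c_0\mu)+\theta(c_1\mu)-2\theta(\mu)=\sum_i(\mu,\alpha_i)^2-2(\mu,\mu).\tag{5.3}$$

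Suppose $U=\sum_{j=1}^m\mathbf 1_{I_j}$, where the ideals $I_j$ need not be nested. Since $P_i$ is a chain, $U$ determines the multiset $\{|I_j\cap P_i|\}_j$. Hence $\Theta(U)=\sum_j\theta(\mu_{I_j})$ depends only on $U$. Summing (5.3) over the weights $\mu_j(T_k)$, and using (2.2) and (5.2), we obtain
$$\Theta(T_{k+1})+\Theta(T_{k-1})-2\Theta(T_k)=a_k+a_k'+a_{k-1}+a_{k-1}'-2m(\omega,\omega).$$
Summing over a period gives $0=4L-4dm(\omega,\omega)$. By (3.4), $L=dm|P|/h$. ∎

**Example.** For $\mathrm{Gr}(2,4)$ and $m=2$, the standard monomials of weight zero are $x_{13}x_{24}$ and $x_{12}x_{34}$. For a bipartite $Q$, these are our basis vectors. For $Q=(1\to2\to3)$, the first is replaced by $x_{13}x_{24}-x_{12}x_{34}=x_{14}x_{23}$, which gives the noncrossing basis.

## 6. Proof of Theorem B

For dominant $\nu$, the Hall–Littlewood polynomial is
$$\mathsf P_\nu(q)=\sum_{\eta\in W\nu}e^\eta\prod_{(\beta,\eta)>0}\frac{1-qe^{-\beta}}{1-e^{-\beta}}.$$
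Its coefficients are virtual characters of $G$, and we write $\mathsf P_\nu(g;q)$ for its value at $g\in G$. Kato's theorem [Ka] states that the character of $V(\lambda)$ is
$$\chi_\lambda=\sum_\nu K_{\lambda\nu}(q)\,\mathsf P_\nu(q).\tag{6.1}$$

If $n\in N_G(H)$ fixes a weight $\eta$, let $\eta(n)$ be the scalar by which $n$ acts on the line $V(\eta^+)_\eta$. The next lemma takes the place of the type $A$ evaluations of Lascoux, Leclerc and Thibon used in [Rh]. Its proof uses the Koszul complex of Carrell and Lieberman [CL].

**Lemma 6.1.** *Let $n\in N_G(H)$ have image $w\in W$. Suppose that $wx=\xi x$ for some regular $x\in\operatorname{Lie}H$. If $w\eta=\eta$, then*
$$\operatorname{tr}(n\mid V(\lambda)_\eta)=\eta(n)\,K_{\lambda,\eta^+}(\xi^{-1}).$$

*Proof.* Let $Y\subset\mathbb P(V(\nu))$ be the closed orbit. Its $H$-fixed points are indexed by $W\nu$. At the point $\eta$, the fibre of $\mathcal O(1)$ has weight $-\eta$, and the cotangent weights are the roots $\beta$ with $(\beta,\eta)>0$. Torus localization gives
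$$\sum_{j,k}(-1)^j(-q)^k\operatorname{tr}\big(g\mid H^j(Y,\Omega^k(1))\big)=\mathsf P_\nu(g^{-1};q)\tag{6.2}$$
for $g\in H$. This is an identity of virtual characters, so it holds for all $g\in G$.

Since $x$ is regular, its vector field on $Y$ vanishes exactly at the $H$-fixed points, and these zeros are simple. Contraction $i_x$ therefore makes $\Omega^\bullet(1)$ a resolution of the restriction of $\mathcal O(1)$ to those points.

We have $n\circ i_x=\xi\,i_x\circ n$. So the operators $\xi^kn$ on $\Omega^k(1)$ commute with the differential. Taking alternating traces on cohomology and using (6.2) gives
$$\mathsf P_\nu(n^{-1};\xi)=\sum_{\eta\in W\nu,\ w\eta=\eta}\eta(n)^{-1}.$$

Apply this with $((nt)^{-1},\xi^{-1})$ in place of $(n,\xi)$, where $t\in H$. Substituting in (6.1) yields
$$\chi_\lambda(nt)=\sum_{w\eta=\eta}K_{\lambda,\eta^+}(\xi^{-1})\,\eta(n)\,\eta(t).$$
The left side also equals $\sum_{w\eta=\eta}\operatorname{tr}(n\mid V(\lambda)_\eta)\,\eta(t)$. The lemma follows from linear independence of the characters of $H$. ∎

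By (5.1) and the identity $\operatorname{wt}\tau_iT=s_i\operatorname{wt}T$, it suffices to prove Theorem B for $Q=Q_0$. Write $n=n_{Q_0}$ and
$$z=\mathbf e(m|P|/2h)=\mathbf e\big((m\omega,\rho)/h\big).$$

**Part (1).** By Theorem A(3), in the basis dual to $(b_T^{Q_0})$, each $T$ fixed by $\tau_{Q_0}^d$ contributes the same sign $z^d=z^{-d}$ to the trace of $n^d$. The other $T$ contribute zero. Therefore
$$\#\{T:\operatorname{wt}T=\eta,\ \tau_{Q_0}^dT=T\}=z^d\operatorname{tr}(n^d\mid V(m\omega)_\eta).\tag{6.3}$$
This also holds when there are no fixed points, since both sides then vanish.

By (F4), $c$ has a $\zeta$-eigenvector in $E\otimes\mathbb C$. Its real and imaginary parts span $E$, and no root is orthogonal to $E$, so it is regular. Thus Lemma 6.1 applies to $n^d$ with $\xi=\zeta^d$.

It remains to compute $\eta(n^d)$. The standard extremal vectors $u_\mu\in V(\eta^+)$, obtained from a highest weight vector by divided powers of the $f_i$, satisfy
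$$n_iu_\mu=(-1)^{(\mu,\alpha_i)_+}u_{s_i\mu}.$$
Hence $\eta(n^d)=(-1)^{L'}$, where
$$L'=\sum_{k=0}^{2d-1}\ \sum_{\alpha\in\Pi_k}(g_k^{-1}\eta,\alpha)_+.$$
As a function of $k$, the inner sum has both periods $2d$ and $2h$. The blocks $g_k\Pi_k$ with $0\le k<2h$ partition $\Phi$. It follows that
$$L'=\frac dh\sum_{\beta\in\Phi}(\eta,\beta)_+=\frac{2d}h(\eta^+,\rho).$$
Thus $\eta(n^d)=\mathbf e(-d(\eta^+,\rho)/h)$. The right side of (6.3) becomes
$$\zeta^{d(m\omega-\eta^+,\rho)}K_{m\omega,\eta^+}(\zeta^{-d})=F_\eta(\zeta^d).$$

**Part (2).** By Kostant [Ko], the images of $n$ and $\exp(2\pi\sqrt{-1}\,\rho/h)$ in the adjoint group are conjugate. All lifts of $c$ are conjugate under $H$, because $1-c$ is surjective on $H$. So these two elements are conjugate in $G$ itself.

The vector $x_T$ has weight $-\operatorname{wt}T$. As in (6.3), the number of fixed points is therefore
$$z^d\operatorname{tr}(n^d\mid R_m)=z^d\sum_T\mathbf e\big(-d(\operatorname{wt}T,\rho)/h\big)=\sum_T\zeta^{d|T|}.\qquad∎$$

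## 7. Proof of Corollary C

Let $\mathcal Y=\mathrm{RPP}_{2m}([n]\times[n])$. On this set $\mathrm{Row}^{2n}=1$, and $\mathrm{Row}$ commutes with transposition $\mathrm{Tp}$. Put $\zeta=\mathbf e(1/2n)$ and
$$Z(q)=\prod_{i=1}^n\frac{1-q^{2m+2i-1}}{1-q^{2i-1}}.$$
We use three results from Hopkins [H1, §§4–5]. The first two follow constructions of Grinberg and Roby.

- **(a)** The fixed set $\mathcal Y^{\mathrm{Tp}}$ is in rowmotion-equivariant bijection with $\mathrm{RPP}_{2m}$ of the shifted staircase with $n$ rows.
- **(b)** The fixed set $\mathcal Y^{\mathrm{Tp}\,\mathrm{Row}^n}$ is in rowmotion-equivariant bijection with $\mathrm{RPP}_m(\delta_{n-1})$.
- **(c)** The number $|\mathcal Y^{\mathrm{Tp}\,\mathrm{Row}^k}|$ is the value at $q=\zeta^k$ of $C(q^2)Z(q)$, the generating function for symmetric plane partitions in $\mathcal Y$.

The shifted staircase in (a) is minuscule of type $D_{n+1}$, with $h=2n$. At height $2m$ its generating function is [Pr]
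$$F(q)=\prod_{1\le i\le j\le n}\frac{1-q^{2m+i+j-1}}{1-q^{i+j-1}}=C(q)Z(q).$$
If $\xi^{2n}=1$ and $\xi$ has even order, then $Z(\xi)=1$. Indeed, no factor vanishes, and adding $2m$ permutes the odd residues modulo $2n$.

Now put $\xi=\zeta^d$. By (b), we must count the elements of $\mathcal Y$ fixed by the group
$$\Delta=\langle\mathrm{Tp}\,\mathrm{Row}^n,\ \mathrm{Row}^d\rangle.$$

If $\xi$ has even order, then $\mathrm{Row}^n\in\langle\mathrm{Row}^d\rangle$, so $\Delta=\langle\mathrm{Tp},\mathrm{Row}^d\rangle$. By (a) and Theorem B(2), the count is $C(\xi)Z(\xi)=C(\xi)$.

If $\xi$ has odd order, the two generators of $\Delta$ commute and have coprime orders. So $\Delta=\langle\mathrm{Tp}\,\mathrm{Row}^{n+d}\rangle$. By (c), the count is $C(\xi^2)Z(-\xi)=C(\xi^2)$. This number is rational, and $\xi^2$ is a Galois conjugate of $\xi$. Hence it equals $C(\xi)$. ∎
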